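\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\supp}{supp}

\title{Partitioning $2$-edge-coloured complete $k$-graphs into two monochromatic tight cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for all $k\ge3$ and all large $n$, every red-blue edge-coloured $K_n^{(k)}$ can be partitioned into two monochromatic tight cycles. If $k$ divides $n$, then the cycles can be chosen to have distinct colours. For general $n$, we find disjoint red and blue tight cycles that miss at most one vertex when $k\in\{3,4\}$, which is best possible, and at most $\max\{6,\lceil k/3\rceil\}$ vertices for every $k$, which is within one of best possible for all primes $k\ge17$. We also prove, for large $n$, a conjecture of Stein on partitions into two tight paths.
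\end{abstract}

\section{Introduction}

Lehel's conjecture asserts that, however the edges of a complete graph are coloured red and blue, its vertices can be split between a red cycle and a blue cycle. After proofs for large graphs by {\L}uczak, R\"odl and Szemer\'edi~\cite{LRS} and by Allen~\cite{Allen}, it was settled by Bessy and Thomass\'e~\cite{BT}.

We study the corresponding problem for $k$-uniform hypergraphs, or \emph{$k$-graphs}. A \emph{tight cycle} (or \emph{tight path}) has its vertices in a cyclic (or linear) order, and its edges are the sets of $k$ consecutive vertices. As in~\cite{LP1}, a set of fewer than $k$ vertices counts as a tight cycle of either colour, and a single edge counts as a tight cycle of its own colour. We use the same convention for paths.

Bustamante, Corsten, Frankl, Pokrovskiy and Skokan~\cite{BCFPS} proved that a number of monochromatic tight cycles independent of $n$ suffices to partition a $2$-edge-coloured complete $k$-graph $K_n^{(k)}$. A conjecture of Bustamante and Stein~\cite{BS} would imply that one cycle of each colour is enough, but this fails for every $k\ge3$ and infinitely many $n$~\cite[Proposition~1.1]{LP1}. It is, however, approximately true. Disjoint red and blue tight cycles covering $n-o(n)$ vertices were found by Bustamante, H\`an and Stein~\cite{BHS} for $k=3$ and by Lo and Pfenninger~\cite{LP1} for $k=4$. Lo and Pfenninger also covered $n-o(n)$ vertices with four cycles when $k=5$~\cite{LP1} and with $k$ cycles in general~\cite{LP2}. Pfenninger~\cite{Pf} then did so with one red and one blue cycle for every $k$.

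To our knowledge, exact results with two cycles have been obtained only for $k=3$. Garbe, Mycroft, Lang, Lo and Sanhueza-Matamala~\cite{GMLLS} announced that, for large $n$, there is a partition into two monochromatic tight cycles, and that a red and a blue tight cycle can cover all but two vertices. Stein~\cite{Stein} found a partition into a red and a blue tight path for $k=3$, and conjectured that one exists for all $k$ and $n$. Our main result gives exact partitions in every uniformity.

\begin{thm}\label{thm:main}
For every $k\ge3$, there exists $n_0$ such that every $2$-edge-coloured complete $k$-graph on $n\ge n_0$ vertices can be partitioned
\begin{enumerate}[label=\upshape(\roman*)]
\item into two monochromatic tight cycles,
\item into a red tight cycle and a blue tight cycle, provided that $k$ divides $n$, and
\item into a monochromatic tight cycle and a tight path of the other colour.
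\end{enumerate}
\end{thm}

Part (iii) implies Stein's conjecture for large $n$. It remains to ask what it costs to insist on two cycles of distinct colours. Let $c(k)$ be the least integer such that, for all large $n$, every $2$-edge-coloured $K_n^{(k)}$ contains disjoint red and blue tight cycles missing at most $c(k)$ vertices. The example in~\cite{LP1} shows that $c(k)\ge1$. For $k=4$, the next theorem replaces the $o(n)$ error in the main result of~\cite{LP1} by its optimal value.

\begin{thm}\label{thm:loss}
We have $c(3)=c(4)=1$, and $c(k)\le\max\{6,\lceil k/3\rceil\}$ for all $k\ge3$.
\end{thm}

The factor $1/3$ cannot be improved.

\begin{prop}\label{prop:example}
If $k\ge5$ is prime, then $c(k)\ge\lfloor k/3\rfloor$.
\end{prop}

Let us outline the proofs. We first study colourings of multisets, which we call patterns and which describe small homogeneous blow-ups in $K_n^{(k)}$. The monochromatic tight components of a pattern form a tree. This is a version of a lemma of Lo and Pfenninger~\cite[Lemma~3.6]{LP2}, which Pfenninger~\cite{Pf} used to find two components carrying an almost perfect fractional matching. We show that some edge of the tree has neither a space obstruction nor a divisibility obstruction, unless the pattern is extremal. Extremal means that it is almost monochromatic, or that for some set $Y$ the colour of $e$ alternates over three consecutive values of $|e\cap Y|$. In the non-extremal case, a blow-up of the pattern can absorb any vertex whatsoever, and we use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. In the extremal case, the problem reduces to one about binary words.

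Our use of bounded blow-ups of random samples is inspired by Lang and Sanhueza-Matamala~\cite{LS}. The treatment of space and divisibility by cones and lattices follows Keevash and Mycroft~\cite{KM}, and the action of the symmetric group on ordered tight components was used by Sankar~\cite{Sankar}.

Section~\ref{sec:prelim} collects standard tools, and Section~\ref{sec:example} proves Proposition~\ref{prop:example}. Patterns are studied in Section~\ref{sec:patterns}. Sections~\ref{sec:nonext} and~\ref{sec:ext} treat non-extremal and extremal colourings. We deduce the two theorems in Section~\ref{sec:proofs} and end with open problems in Section~\ref{sec:remarks}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k\ge3$ and $H$ is a red-blue edge-coloured complete $k$-graph on a set $V$ of $n$ vertices. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$. Constants implicit in $O(\cdot)$ depend only on $k$. We write $S+v$ and $S-v$ for adding an element to, or removing one from, a set or multiset. For a real function $u$, we let $u(S)=\sum_{v\in S}u(v)$, counted with multiplicity.

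Let $\Omega$ be the set of $k$-tuples of distinct vertices. Each tuple has the colour of its underlying edge. A tight path \emph{from $x\in\Omega$ to $y\in\Omega$} starts with $x$ and ends with $y$. A \emph{box of size $m$} is a product of pairwise disjoint $m$-sets. The following fact, which goes back to Erd\H{o}s~\cite{Erdos}, follows from $t$ applications of Jensen's inequality.

\begin{fact}\label{fact:box}
Let $F\subseteq V^t$ with $|F|\ge\eta n^t$, and choose vertices $v_{i,a}$ for $i\in[t]$ and $a\in[m]$ independently and uniformly. With probability at least $\eta^{m^t}$, all tuples $(v_{1,a_1},\dots,v_{t,a_t})$ lie in $F$. In particular, $F$ contains a box of size $m$ if $n$ is large.
\end{fact}

Let $(V_i)_{i\in I}$ be disjoint subsets of $V$. The \emph{type} of a set or tuple in $\bigcup V_i$ is the multiset or tuple of the indices of its vertices. The family is \emph{homogeneous} if the colour of an edge in $\bigcup V_i$ depends only on its type. It is \emph{homogeneous for} a vertex $v\notin\bigcup V_i$ if, for $(k-1)$-sets $S\subseteq\bigcup V_i$, the colour of $S+v$ depends only on the type of $S$. The product Ramsey theorem (see~\cite{GRS}) gives the following.

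\begin{fact}\label{fact:ramsey}
If the sets $V_i$ are large enough in terms of $m$, $|I|$ and $k$, then they have subsets of size $m$ that form a homogeneous family. The same holds with `homogeneous for $v$', for any given $v\notin\bigcup V_i$.
\end{fact}

In a $t$-graph, $t$ disjoint vertex sets are \emph{$\xi$-regular} if the density of crossing edges changes by at most $\xi$ whenever each set is replaced by a subset containing at least a $\xi$-proportion of it. We need only the weak regularity lemma, whose case $t=2$ is Szemer\'edi's.

\begin{lem}[\cite{Chung}]\label{lem:reg}
For all $t\ge2$ and $\xi>0$, there exists $T$ with the following property. In every $t$-graph on $N\ge T$ vertices, all but at most $\xi N$ vertices can be partitioned into between $1/\xi$ and $T$ clusters of equal size, so that all but at most a $\xi$-proportion of the $t$-sets of clusters are $\xi$-regular.
\end{lem}

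\begin{lem}[Bounded differences, see~\cite{McD}]\label{lem:conc}
Let $f$ be a function of $N$ independent random variables, or of independent uniformly random bijections on $N$ points in total. Suppose that changing one variable, or transposing two images of one bijection, changes $f$ by at most $c$. Then $\mathbb P(|f-\mathbb Ef|\ge t)\le2\exp(-t^2/(2c^2N))$ for all $t>0$.
\end{lem}

\section{Extremal example}\label{sec:example}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $\lambda=\lfloor k/3\rfloor$, so $3\lambda<k$, and let $N$ be a large multiple of $k!$. Partition $n=2kN+2\lambda$ vertices into sets with
\[
|X|=(2k-4\lambda-1)N,\qquad |Y|=(4\lambda+1)N+\lambda,\qquad |Z|=\lambda.
\]
The \emph{height} of an edge $e$ is $0$ if $e\subseteq X$ and $\max\{|e\cap Y|,1\}$ otherwise. Colour each edge by the parity of its height. Heights of edges sharing $k-1$ vertices differ by at most one, so all edges of a monochromatic tight cycle have the same height. A cycle of height $i$ and length $\ell$ contains exactly $i\ell/k$ vertices of $Y$ if $i\ne1$, and between $\ell/k-\lambda$ and $\ell/k$ of them if $i=1$. As $k$ is prime, $k$ divides $\ell$ if $2\le i\le k-1$.

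Suppose that disjoint red and blue tight cycles miss $t<\lambda$ vertices, of which $t_Y$ lie in $Y$. Since $k|Y|/n$ tends to $2\lambda+1/2$, both cycles have edges, and their heights satisfy $i\le2\lambda<h$.

First let $h=k$. Then $i$ is even. If $i=0$, then all of $Z$ is missed, which is impossible. If $i\ge2$, then counting the covered vertices outside $Y$ shows that $k-i$ divides $\lambda-(t-t_Y)\in[\lambda]$. But $k-i>\lambda$.

So $h<k$, and the cycle of height $h$ has length $kq$ for an integer $q$. If $i\ge2$, then $k$ divides $2\lambda-t$, and if $i=0$, then $h$ divides $\lambda-t_Y$. Both are impossible. If $i=1$, then the other cycle has $n-t-kq$ vertices, of which $|Y|-t_Y-hq$ lie in $Y$. Hence
\[
|Y|-t_Y-(n-t)/k-(h-1)q\in[-\lambda,0].
\]
This number differs from $\lambda-t_Y-(2\lambda-t)/k\in(0,\lambda)$ by a multiple of $h-1\ge2\lambda$, a contradiction.
\end{proof}

\section{Patterns}\label{sec:patterns}

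A \emph{pattern} on a finite set $I$ is a red-blue colouring of all $k$-element multisets on $I$, which we call its \emph{edges}. We regard $H$ as a pattern on $V$ by colouring red all multisets with a repeated element. The \emph{density} $d(F)$ of a family $F$ of $t$-multisets is the probability that $t$ independent uniform elements of $I$ form a member of $F$. For disjoint $X,Y\subseteq I$, the \emph{layer} $\cL_i$ consists of the edges with $i$ elements in $Y$ and $k-i$ elements in $X$.

\begin{defn}
A pattern on $I$ is \emph{$\eps$-extremal} if one of the following holds.
\begin{enumerate}[label=(E\arabic*)]
\item The edges of one colour have density at most $\eps$.
\item There are a partition $I=X\cup Y$ and $j\in[k-1]$ with $\bigl|k|Y|/|I|-j\bigr|\le1/2+\eps$ such that, after recolouring a family of density at most $\eps$, all of $\cL_j$ has one colour and all of $\cL_{j-1}\cup\cL_{j+1}$ has the other.
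\end{enumerate}
\end{defn}

Distinct edges of the form $S+x$ and $S+y$ are \emph{adjacent}. A \emph{component} is a maximal monochromatic family of edges that is connected under adjacency. A red component $R$ and a blue component $B$ are \emph{adjacent} if some $(k-1)$-multiset $S$ lies in an edge of each. These multisets $S$ form the \emph{interface} of $RB$. They satisfy $S+v\in R\cup B$ for every $v\in I$. A \emph{$\delta$-barrier} for $RB$ is a function $u\colon I\to[0,\infty)$ with mean at most $1/k+\delta$ such that $u(e)\ge1$ for all $e\in R\cup B$ and $u(S)\ge1$ for all $S$ in the interface.

We also need an ordered notion. Join two tuples in $I^k$ if they have the same colour and differ in one coordinate, and call the connected classes \emph{sheets}. Each sheet lies over one component and contains an ordering of each of its edges. So the symmetric group $S_k$, acting on the coordinates, permutes the sheets over a component transitively. A component is \emph{symmetric} if there is only one sheet over it.

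This section is devoted to the following lemma.

\begin{lem}\label{lem:central}
Let $1/|I|\ll\delta\ll\eps\ll1/k$. Every pattern on $I$ that is not $\eps$-extremal has adjacent components $R$ and $B$ such that
\begin{enumerate}[label=\upshape(\alph*)]
\item each of them contains an edge with no repeated element,
\item there is no $\delta$-barrier for $RB$, and
\item at least one of them is symmetric.
\end{enumerate}
\end{lem}

Its proof rests on three propositions. The first is the analogue of~\cite[Lemma~3.6]{LP2}.

\begin{prop}\label{prop:tree}
The components of a pattern form a tree under adjacency.
\end{prop}
\begin{proof}
The graph of components is clearly connected. Let $RB$ be one of its edges. In the adjacency graph on the edges of the pattern, call a closed walk \emph{odd} if it makes an odd number of steps between $R$ and $B$. No triangle is odd, because an edge adjacent to both $R$ and $B$ lies in $R\cup B$. A cycle of components through $RB$ would give an odd closed walk, so suppose that such a walk exists.

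Fix $o\in I$ and let the \emph{rank} of an edge be the number of its elements other than $o$. A step from $S+x$ to $S+y$ that preserves the rank can be diverted through $S+o$ without changing the parity. So some odd closed walk changes the rank at every step. Take one with the least sum of ranks, and let $e$ have maximum rank on it. Its neighbours on the walk are $e-x+o$ and $e-y+o$ for some $x,y\ne o$. If $x=y$, delete the two steps at $e$. Otherwise these neighbours are adjacent to each other and to $e-x-y+o+o$, and we replace $e$ by the latter edge. In both cases the walk stays odd and the sum of ranks decreases, a contradiction.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $R$ and $B$ be adjacent components, neither of which is symmetric. Then $R=\cL_c$ and $B=\cL_{c+1}$ for some partition $I=X\cup Y$ and some $c\in[k-2]$.
\end{prop}
\begin{proof}
Let $S$ be in the interface, let $X=\{v\colon S+v\in R\}$ and let $Y=I\setminus X$. Fix $s\in S$ and write $U=S-s=\{u_1,\dots,u_{k-2}\}$. Colour the complete graph on $I$, with loops, by giving $xy$ the colour of $U+x+y$.

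Suppose that a colour class $G$ is connected and spanning. The corresponding edges lie in one component, which is $R$ or $B$ because $G$ has an edge at $s$. We claim that $G$ is bipartite. If not, then its bipartite double cover is connected, so all tuples $(u_1,\dots,u_{k-2},x,y)$ with $xy\in G$ lie in one sheet. This sheet is fixed by the transposition $(k-1\ k)$. It is also fixed by $(i\ k-1)$ for each $i\le k-2$, since it contains a tuple with $x=u_i$. Hence it is fixed by $S_k$ and the component is symmetric, a contradiction.

Some colour class is connected and spanning, and so has a bipartition. The other class contains all pairs and loops inside the two parts. It is therefore disconnected and has no edge between the parts. Looking at the edges at $s$, we see that the parts are $X$ and $Y$. Thus
\begin{equation}\label{eq:split}
\text{moving one of $x,y$ between $X$ and $Y$ changes the colour of $U+x+y$,}
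\end{equation}
and moving it within its part does not.

In particular, if $t$ lies in the same part as $s$, then $S-s+t$ is in the interface and defines the same sets $X$ and $Y$. Let $S$ have $c$ elements in $Y$. By repeating this step, every $(k-1)$-multiset with $c$ elements in $Y$ is in the interface and defines $X$ and $Y$. So $\cL_c\subseteq R$ and $\cL_{c+1}\subseteq B$. Applying~\eqref{eq:split} to all these multisets shows that $\cL_{c-1}$ is blue and $\cL_{c+2}$ is red, whenever these layers exist. Hence $R=\cL_c$ and $B=\cL_{c+1}$. Finally, $c\notin\{0,k-1\}$, since a sheet containing a constant tuple is fixed by $S_k$.
\end{proof}

\begin{prop}\label{prop:stable}
Let $\delta\ll\eps,1/k$, and let $u,u'\colon I\to[0,\infty)$ have means at most $1/k+\delta$. Suppose that every $(k-1)$-multiset $S$ has $u(S)\ge1$ or $u'(S)\ge1$. Then there are $j\in[k-1]$ and disjoint $X,Y\subseteq I$ with $|X|\ge(1-j/k-\eps)|I|$ and $|Y|\ge(j/k-\eps)|I|$ such that $u(e)<1$ for all $e\in\cL_{j-1}$ and $u'(e)<1$ for all $e\in\cL_{j+1}$.
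\end{prop}
\begin{proof}
Truncating $u$ and $u'$ at $1$ does not affect which sums are less than $1$, so assume that $u,u'\le1$. Suppose that there is a sequence of counterexamples with $\delta\to0$. Along a subsequence, the distribution of $(u(i),u'(i))$ for uniform $i\in I$ converges weakly to a measure $\nu$ on $[0,1]^2$. Its mean $\mu$ has both coordinates at most $1/k$, and
\begin{equation}\label{eq:supp}
\text{every sum of $k-1$ points of $\supp\nu$ has a coordinate that is at least $1$,}
\end{equation}
where points may be repeated. We show that $\nu$ has mass $1-j/k$ at $(0,1/(k-j))$ and mass $j/k$ at $(1/j,0)$ for some $j\in[k-1]$. Far along the subsequence, the elements mapped near these two points then form suitable sets $X$ and $Y$, a contradiction.

Let $K$ be the convex hull of $\supp\nu$, and let $\lambda\ge0$ be maximal with $\mu'=\mu-(\lambda,\lambda)\in K$. As $\mu'$ is on the boundary of $K$, we have $\mu'=(1-q)P+qQ$ for some $P,Q\in\supp\nu$ and $q\in[0,1]$. Choose non-negative integers $a\le k(1-q)$ and $b\le kq$ with $a+b=k-1$. Then $aP+bQ\le k\mu'$ in both coordinates, so~\eqref{eq:supp} gives $\lambda=0$. Thus $\mu$ lies on a supporting line of $K$, and so $\nu$ is concentrated on that line. By~\eqref{eq:supp}, $K$ is not a point. So it is a segment, and we may take $P$ and $Q$ to be its ends, with $0<q<1$.

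If $kq$ is not an integer, then $a<k(1-q)$ and $b<kq$. Each coordinate of $aP+bQ$ is then zero or smaller than that of $k\mu$, contrary to~\eqref{eq:supp}. So $j=kq\in[k-1]$. By~\eqref{eq:supp} applied to $k\mu-P$ and $k\mu-Q$, each of $P$ and $Q$ vanishes in a coordinate in which $k\mu$ equals $1$. These two coordinates must differ. After exchanging $P$ and $Q$ if necessary, $P=(0,1/(k-j))$ and $Q=(1/j,0)$. There is no third point $P'\in\supp\nu$, since $(k-j-1)P+(j-1)Q+P'$ would violate~\eqref{eq:supp}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:central}]
Let $T$ be the tree of components. The $k$-subsets of $I$ are connected under adjacency, so the components containing one of them form a subtree $T'$. Suppose that every edge $f$ of $T'$ has a $\delta$-barrier $u_f$. Let $t_f=\min u_f$ be attained at $o_f$, and let
\[
D_f=\{S+v\colon |S|=k-1,\ u_f(S)<1,\ v\in I\}.
\]
This family is non-empty. If $u_f(S)<1$, then $S$ is not in the interface of $f$, so all edges $S+v$ lie on the same side of $f$ in $T$. Replacing the elements of $S$ by $o_f$ one at a time shows that this side does not depend on $S$. Orient $f$ towards the side containing $D_f$, and let $R$ be a sink of $T'$.

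For each edge $f$ of $T$ at $R$, let $C_f$ be the union of the components that $f$ separates from $R$. Let $\partial C_f$ be the family of $(k-1)$-multisets contained in edges of $C_f$. These families are pairwise disjoint, as $T$ is a tree. If $f\notin T'$, then $C_f$ contains no $k$-set. If $f\in T'$, then $D_f\cap C_f=\varnothing$, so
\begin{equation}\label{eq:branch}
u_f(S)\ge1\quad\text{for all }S\in\partial C_f.
\end{equation}

\medskip\noindent\textbf{Case 1: $t_f\ge1/k-\sqrt\delta$ for all edges $f$ of $T'$ at $R$.}
The non-negative function $u_f-t_f$ has mean at most $2\sqrt\delta$, and by~\eqref{eq:branch} it sums to at least $1/(2k)$ on each member of $\partial C_f$. Markov's inequality gives $d(\partial C_f)\le4k^2\sqrt\delta$. The Loomis--Whitney inequality~\cite{LW} states that $d(C_f)^{k-1}\le d(\partial C_f)^k$. Since $\sum_fd(\partial C_f)\le1$, the edges outside $R$ have density at most $k^2/|I|+(4k^2\sqrt\delta)^{1/(k-1)}\le\eps$. So (E1) holds, a contradiction.

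\medskip\noindent\textbf{Case 2: $t_f<1/k-\sqrt\delta$ for some edge $f$ of $T'$ at $R$.}
Let $u=(u_f-t_f)/(1-kt_f)$. This function is non-negative, vanishes at $o_f$ and has mean at most $1/k+\sqrt\delta$. The family $E=\{e\colon u(e)<1\}$ is disjoint from $R$. It is connected, as we may replace elements by $o_f$ one at a time. So $E\subseteq C_g$ for some edge $g$ at $R$. By Markov's inequality, the $(k-1)$-multisets $S$ with $u(S)<1$ have density at least $1/(2k)$, and each has $S+o_f\in E$. Hence $E$ contains a $k$-set, so $g\in T'$, and by~\eqref{eq:branch} each such $S$ has $u_g(S)\ge1$.

Apply Proposition~\ref{prop:stable} to $u$ and $u_g$, with $\eps/(2k)$ in place of $\eps$. We obtain $\cL_{j-1}\subseteq C_g$ and $\cL_{j+1}\subseteq D_g\setminus R$, so $\cL_{j+1}$ is disjoint from $C_g\cup R$. Every edge of $\cL_j$ has a neighbour in each of these two layers, which forces $\cL_j\subseteq R$. The edges of $\cL_{j-1}\cup\cL_{j+1}$ are adjacent to $R$ but not in it, so they have the other colour. Adding the remaining elements of $I$ to $X$ gives (E2), a contradiction.

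\medskip
So some edge $RB$ of $T'$ satisfies (a) and (b). If (c) fails, then $R=\cL_c$ and $B=\cL_{c+1}$ as in Proposition~\ref{prop:rigid}, and the layers $\cL_{c-1},\dots,\cL_{c+2}$ alternate in colour. Neither $\mathbf 1_Y/c$ nor $\mathbf 1_X/(k-1-c)$ is a barrier, so both have mean greater than $1/k$. Thus $c<k|Y|/|I|<c+1$, and (E2) holds with $j=c$ or $j=c+1$, a contradiction.
\end{proof}

\section{Non-extremal colourings}\label{sec:nonext}

Here we prove that the conclusion of Lehel's conjecture holds for all non-extremal colourings.

\begin{lem}\label{lem:nonext}
Let $1/n\ll\eps\ll1/k$. If $H$ is not $\eps$-extremal, then it can be partitioned into a red tight cycle and a blue tight cycle.
\end{lem}

\subsection{Absorbing, connecting and tiling}

A \emph{blow-up of size $m\ge k$} is a homogeneous family $(V_i)_{i\in I}$ of $m$-sets. It defines a pattern on $I$.

\begin{lem}\label{lem:absorb}
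Let $1/m\ll1/|I|,1/k$, and let $(V_i)_{i\in I}$ be a blow-up of size $m$. Suppose that its pattern has adjacent components $R$ and $B$, one of them symmetric, with no $0$-barrier. Let $\mathbf r$ and $\mathbf b$ be orderings of edges of $R$ and $B$. Let $x,x'$ be tuples of type $\mathbf r$ and $y,y'$ tuples of type $\mathbf b$, all disjoint. Then, for every set $Z$ of at most one further vertex, $Z\cup\bigcup V_i$ can be partitioned into a red tight path from $x$ to $x'$ and a blue tight path from $y$ to $y'$.
\end{lem}
\begin{proof}
View the edges of $R\cup B$ as vectors in $\mathbb Z^I$, and fix $S$ in the interface. The edges $S+i$ show that the lattice $\Lambda$ generated by $R\cup B$ consists of all integer vectors whose sum is divisible by $k$. Moreover, the all-ones vector $\mathbf 1$ lies in the interior of the cone generated by $R\cup B$. Otherwise there is a non-zero $g\in\mathbb R^I$ with $g(I)\le0$ and $g(e)\ge0$ for all $e\in R\cup B$. Scale it so that $\min g=-1/k$. Then $g+1/k$ is a $0$-barrier, the condition on the interface holding because $g+1/k$ has a zero.

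Let $w$ be an integer vector that is bounded in terms of $|I|$ and $k$, with $m\mathbf 1-w\in\Lambda$. We claim that
\begin{equation}\label{eq:comb}
m\mathbf 1-w=\sum_{e\in R\cup B}a_ee\quad\text{for some integers }a_e\ge4.
\end{equation}
Indeed, only finitely many vectors of $\Lambda$ have the form $\sum\theta_ee$ with $\theta_e\in[0,1)$. Choose $K$ so that each of them is an integer combination of edges with coefficients in $[-K,K]$. For large $m$, we have $m\mathbf 1-w-(K+4)\sum e=\sum\lambda_ee$ with real $\lambda_e\ge0$. Rewriting the contribution of the fractional parts of the $\lambda_e$ gives~\eqref{eq:comb}.

A \emph{red route} is a sequence in $I$ that starts and ends with $\mathbf r$ and in which any $k$ consecutive terms form an edge of $R$. Define blue routes in the same way. Concatenating the tuples along a closed walk through the whole sheet of $\mathbf r$ gives a red route in which the edges of $R$ occur as disjoint blocks of $k$ terms. Take such a route in each colour. If $R$, say, is symmetric, then we can increase the length of its route by $1$ modulo $k$: append the first term of $\mathbf r$, and walk in the sheet from the resulting rotation of $\mathbf r$ back to $\mathbf r$. So we may assume that the total length of the routes is bounded and congruent to $m|I|+|Z|$ modulo $k$.

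Repeating a block turns a route into a route. If $Z=\varnothing$, then by~\eqref{eq:comb} we can repeat blocks until every $i\in I$ occurs exactly $m$ times in total. Replacing the occurrences of $i$ by the vertices of $V_i$ gives the two paths.

If $Z=\{v\}$, choose sets $V_i'\subseteq V_i$ of size $2k$ that avoid $x,x',y,y'$ and are homogeneous for $v$. The edges formed by $v$ and a set of type $S$ in $\bigcup V_i'$ have one colour. Choose $i_0$ so that $S+i_0$ has this colour. By~\eqref{eq:comb}, we can arrange that $i_0$ occurs $m+1$ times, every other element occurs $m$ times, and the block of $S+i_0$ occurs five times in a row. Put $v$ in place of one $i_0$ in the middle copy, use the sets $V_i'$ for the $k-1$ terms on either side of it, and finish as before.
\end{proof}

The next lemma provides global counterparts of the sheets. For $x\in\Omega$, write $x^{i\to v}$ for the tuple obtained by replacing the $i$-th coordinate by $v$.

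\begin{lem}\label{lem:classes}
Let $1/n\ll1/L\ll\eta\ll1/k$. There are $M\le L$ disjoint subsets of $\Omega$, called \emph{classes}, and for each class $A$ a monochromatic set $A^+$ with $A\subseteq A^+\subseteq\Omega$, such that the following hold.
\begin{enumerate}[label=\upshape(C\arabic*)]
\item If $x,y\in A^+$ are disjoint and $|W|\le n/L$, then there is a monochromatic tight path from $x$ to $y$ with at most $L$ vertices, whose other vertices avoid $W$.
\item Among the pairs of tuples that have the same colour and differ in exactly one coordinate, all but at most $\eta n^{k+1}$ lie in a common class.
\item For each $v\in V$, all but at most $\eta n^k/M^2$ tuples $x$ have the following property: if $x$ lies in a class $A$ and $x^{i\to v}\in\Omega$ has the same colour as $x$, then $x^{i\to v}\in A^+$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Gamma$ be the graph on $\Omega$ in which disjoint tuples $x$ and $y$ are joined if the box $\prod_i\{x_i,y_i\}$ is monochromatic. Pairwise disjoint tuples along a path of $\Gamma$ concatenate to a monochromatic tight path.

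Let $\zeta=\eta^{2^{k+2}}$ and $1/L\ll\theta\ll1/T\ll\xi\ll\zeta$. Apply Lemma~\ref{lem:reg} to $\Gamma$, obtaining at most $T$ clusters of size $q$. In the reduced graph, join the $\xi$-regular pairs of density at least $\zeta$. For each non-isolated cluster, fix a neighbouring cluster, and keep only the tuples with at least $\zeta q/2$ neighbours there. This removes at most $\xi q$ tuples from the cluster. For each component of the reduced graph with an edge, the kept tuples form a class. At most $\zeta n^{2k}$ edges of $\Gamma$ do not lie inside a class. Let $A^+$ consist of $A$ and all tuples with at least $\theta n^k$ neighbours in $A$.

For (C1), we may assume that $x,y\in A$, after taking one step in $\Gamma$ from each. There is a walk $U_1\dots U_h$ in the reduced graph, with $2\le h\le T+2$, such that $x$ has at least $\zeta q/2$ neighbours in $U_1$ and $y$ has a set $U_h'$ of at least $\zeta q/2$ neighbours in $U_h$. For $i=h-1,\dots,1$, let $U_i'$ consist of the tuples in $U_i$ with at least $\zeta|U_{i+1}'|/2$ neighbours in $U_{i+1}'$. By regularity, $|U_i'|\ge(1-\xi)q$. We can now walk from $x$ through $U_1',\dots,U_h'$ to $y$, with at least $\zeta^2q/4$ choices for each inner tuple. Only $O(n^k/L)$ tuples meet $W$ or a vertex already used, so we can avoid them. This proves (C1). The same walks show that $A^+$ is monochromatic.

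Suppose that (C2) fails. Form $Q\subseteq\Omega$ by including each class, and each tuple outside the classes, independently with probability $1/2$. For some outcome, some colour and some coordinate, say the first, at least $\eta n^{k+1}/(8k)$ pairs $(x,x')$ of this colour differ only in this coordinate and have $x\in Q$ and $x'\notin Q$. View them as $(k+1)$-tuples $(x_1,x_1',x_2,\dots,x_k)$. By Fact~\ref{fact:box}, random vertices span a box $\{a_1,b_1\}\times\{a_1',b_1'\}\times\dots\times\{a_k,b_k\}$ of such tuples with probability greater than $2\zeta$. In that event, $(a_1,\dots,a_k)\in Q$ and $(b_1',b_2,\dots,b_k)\notin Q$ are joined in $\Gamma$. So more than $\zeta n^{2k}$ edges of $\Gamma$ do not lie inside a class, a contradiction.

For (C3), fix $v$, $A$ and $i$, and let $F\subseteq A$ be the set of tuples for which the property fails. None of them contains $v$. If $|F|>\eta n^k/(kT^3)$, then by Fact~\ref{fact:box} some $x\in F$ spans a box in $F$ with each of at least $\theta n^k$ tuples $y$. All these $y$ are neighbours of $x^{i\to v}$, so $x^{i\to v}\in A^+$, a contradiction. Summing over $A$ and $i$ gives (C3).
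\end{proof}

\begin{lem}\label{lem:tile}
Let $1/n\ll\gamma\ll1/k$. Let $F_1,F_2\subseteq\Omega$, let $G$ be the $k$-graph of edges with an ordering in $F_1\cup F_2$, and let $W\subseteq V$ with $|W|\le n/2$. Then one of the following holds.
\begin{enumerate}[label=\upshape(\alph*)]
\item All but at most $\gamma n$ vertices of $V\setminus W$ can be partitioned into boxes of size $\lceil1/\gamma\rceil$, each contained in $F_1$ or in $F_2$.
\item There are $u\colon V\to[0,1]$ and $v\in V$ with $u(V)\le n/k+|W|+\gamma n$ and $u(v)=0$ such that at most $\gamma n^k$ edges $e\in G$ have $u(e)<1$, and at most $\gamma n^{k-1}$ of these contain $v$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:reg} to $G-W$ with $\xi\ll\gamma$, obtaining $t$ clusters of size $q$. Discard the at most $k\sqrt\xi t$ clusters that lie in more than $\sqrt\xi t^{k-1}$ irregular $k$-sets. Let $G'$ be the $k$-graph on the remaining clusters whose edges are the regular $k$-sets of density at least $\gamma/2$.

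Suppose that $G'$ has a perfect fractional matching $\varphi$. For each $e\in G'$, greedily take $\lfloor(1-\gamma/2)\varphi(e)q/\lceil1/\gamma\rceil\rfloor$ disjoint boxes across its clusters. Every cluster keeps at least $\gamma q/2$ unused vertices. So at each step, by regularity, $F_1$ or $F_2$ has positive density across the unused parts in some order, and Fact~\ref{fact:box} supplies a box. This gives (a).

Otherwise, Farkas' lemma gives a function $g$ on $V(G')$ with negative sum and $g(e)\ge0$ for all $e\in G'$. Scale it so that $\min g=-1/k$. Let $u=\min\{g(U)+1/k,1\}$ on each $U\in V(G')$, and let $u=1$ elsewhere. The bound on $u(V)$ follows. An edge $e\in G$ with $u(e)<1$ meets some cluster twice, or crosses an irregular or sparse $k$-set of remaining clusters. So, in each remaining cluster, the average vertex lies in at most $(k^2/t+\sqrt\xi+\gamma/2)n^{k-1}\le\gamma n^{k-1}$ such edges. This gives (b), with $v$ chosen in a cluster on which $u$ vanishes.
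\end{proof}

\subsection{Proof of Lemma~\ref{lem:nonext}}

\begin{proof}
Choose constants with
\[
1/n\ll\gamma\ll1/L\ll\eta\ll1/m_1\ll1/m\ll1/s\ll\delta\ll\eps'\ll\eps,
\]
and apply Lemma~\ref{lem:classes}. Call a pair $\pi=(A_1,A_2)$ of a red and a blue class \emph{tileable} if Lemma~\ref{lem:tile}(a) holds for $A_1^+,A_2^+$ and every $W$ with $|W|\le n/L$. For every other pair $\pi$, fix $G_\pi$, $u_\pi$ and $v_\pi$ as in Lemma~\ref{lem:tile}(b). The mean of $u_\pi$ is at most $1/k+2/L$. A \emph{$\pi$-absorber} is a set of $sm$ vertices containing disjoint tuples $x,x'\in A_1$ and $y,y'\in A_2$ for which the conclusion of Lemma~\ref{lem:absorb} holds.

\begin{claim}\label{claim:absorber}
For every $W\subseteq V$ with $|W|\le n/L$, there are a tileable pair $\pi$ and a $\pi$-absorber that avoids $W$.
\end{claim}
\begin{proof}[Proof of Claim]
Call a tuple $(v_1,\dots,v_s)$ of distinct vertices, with vertex set $U$, \emph{typical} if the following hold.
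\begin{enumerate}[label=(T\arabic*)]
\item If $\pi$ is not tileable and both of its classes contain a tuple inside $U$, then the mean of $u_\pi$ on $U$ is at most $1/k+\delta$.
\item Let $Y^*\subseteq V$ be the red or the blue neighbourhood of a $(k-1)$-subset of $U$. Then the proportion of vertices lying in $Y^*$ differs by at most $\delta$ between $U$ and $V$. So does the proportion of edges with any given colour and any given number of vertices in $Y^*$.
\end{enumerate}
Each $\pi$ or $Y^*$ here is determined by at most $2k$ coordinates, together with a colour in the case of $Y^*$. Condition on these coordinates of a uniformly random tuple. The relevant average over $U$ then has expectation within $O(1/s)$ of the average over $V$, and it changes by $O(1/s)$ when one coordinate changes. By Lemma~\ref{lem:conc} and a union bound over $O(s^{2k})$ choices, at least half of the tuples in $V^s$ are typical.

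Choose vertices $v_{i,a}$ for $i\in[s]$ and $a\in[m_1]$ at random. By Fact~\ref{fact:box}, all tuples $(v_{1,a_1},\dots,v_{s,a_s})$ are typical with probability at least $2^{-m_1^s}$. With probability at least $1-\sqrt\eta$, the chosen vertices
\begin{enumerate}[label=(\arabic*)]
\item are distinct and avoid $W$ and all the $v_\pi$,
\item span no exception to (C2), and no exception to (C3) for any $v_\pi$, and
\item together with $v_\pi$, span no edge $e\in G_\pi$ with $u_\pi(e)<1$, for any non-tileable $\pi$.
\end{enumerate}
Fix an outcome with all these properties. By Fact~\ref{fact:ramsey}, it contains a blow-up $(V_i)_{i\in[s]}$ of size $m$, and all tuples in $V_1\times\dots\times V_s$ are typical.

We check that its pattern is not $\eps'$-extremal. Pick any $v_i\in V_i$. If the pattern satisfies (E1), then $H$ is $\eps$-extremal by (T2). Suppose that it satisfies (E2). The $(k-1)$-subsets of $[s]$ with $j$ elements in $Y$ have density at least $(3k)^{-k}$. So one of them, $S$ say, lies in at most $(3k)^k\eps's$ recoloured edges. Let $Y^*$ be the neighbourhood of $\{v_i\colon i\in S\}$ in the colour of $\cL_{j+1}$. Then $\{i\colon v_i\in Y^*\}$ differs from $Y$ in $O(\eps's)$ elements. By (T2), the partition $(V\setminus Y^*,Y^*)$ shows that $H$ is $\eps$-extremal, again a contradiction.

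Let $R$ and $B$ be given by Lemma~\ref{lem:central}, and let $\mathbf r$ and $\mathbf b$ be orderings of edges of $R$ and $B$ with no repeated element. Any two tuples of the blow-up whose types lie in the sheet of $\mathbf r$ are connected, within the blow-up, by changes of one coordinate that preserve the colour. By (2), they all lie in one class $A_1$. Define $A_2$ from $\mathbf b$ in the same way, and let $\pi=(A_1,A_2)$. By Lemma~\ref{lem:absorb}, $\bigcup V_i$ is a $\pi$-absorber.

Suppose that $\pi$ is not tileable. Let $v_i$ maximise $u_\pi$ on $V_i$, and let $u(i)=u_\pi(v_i)$. Since $\mathbf r$ and $\mathbf b$ have no repeated element, (T1) shows that $u$ has mean at most $1/k+\delta$. Every $e\in R\cup B$ is the type of an edge of $G_\pi$, so $u(e)\ge1$ by (3). Now let $S$ be in the interface, let $S^*$ be a set of type $S$, and say that $S^*+v_\pi$ is red. Some tuple of $A_1$ consists of $S^*$ and one more vertex of the blow-up. By (2), replacing that vertex by $v_\pi$ gives a tuple of $A_1^+$. So $S^*+v_\pi\in G_\pi$, and (3) yields $u(S)\ge u_\pi(S^*+v_\pi)\ge1$. Hence $u$ is a $\delta$-barrier for $RB$, a contradiction.
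\end{proof}

By repeated use of Claim~\ref{claim:absorber} and the pigeonhole principle, there are a tileable pair $\pi=(A_1,A_2)$ and $\lceil\sqrt\gamma n\rceil$ disjoint $\pi$-absorbers. Order them. By (C1), join the tuples $x'$ and $y'$ of each absorber to the tuples $x$ and $y$ of the next, using disjoint red and blue paths. The set $W$ of vertices used so far has size at most $n/(2L)$.

As $\pi$ is tileable, all but $\gamma n$ vertices of $V\setminus W$ can be partitioned into at most $\gamma n$ boxes, each in $A_1^+$ or $A_2^+$. Split each box into disjoint tuples, and designate a first and a last one. The tuples of a box form a monochromatic tight path, and they still do after some of them are deleted. By (C1), join the red boxes and the two red ends of the chain of absorbers cyclically, and do the same in blue. We choose these connecting paths to avoid each other, $W$ and the designated tuples, except at their ends. Then delete from the boxes all non-designated tuples that meet a connecting path.

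At most $\gamma n+kL(\gamma n+2)\le\sqrt\gamma n$ vertices are left over. Assigning each of them to its own absorber completes the two cycles.
\end{proof}

\section{Extremal colourings}\label{sec:ext}

\subsection{An embedding lemma}

Let $\mathcal D$ be a family of at most $\alpha n^k$ edges, and let $\rho=1/(k^22^{k+4})$. Call the members of $\mathcal D$ \emph{dirty}. For $i=k-1,\dots,1$, call an $i$-set $S$ \emph{dirty} if $S+v$ is dirty for more than $\rho n$ vertices $v\notin S$. A set is \emph{clean} if it has no dirty subset. A vertex is \emph{exceptional} if, for some $i\in[k]$, it lies in more than $\alpha^{1/2}n^{i-1}$ dirty $i$-sets. By double counting, there are $O(\alpha n^i)$ dirty $i$-sets and $O(\alpha^{1/2}n)$ exceptional vertices.

The following lemma is proved by switching, in the spirit of Sauer and Spencer~\cite{SS}.

\begin{lem}\label{lem:pack}
Let $1/n\ll\alpha\ll1/k$. Let $F$ be a $k$-graph with maximum degree at most $k$ and vertex partition $D\cup P_0\cup P_1$, where $|D|\le\alpha^{1/4}n$ and each $P_i$ is empty or has size at least $n/(4k)$. Let $\varphi\colon D\to V$ be an injection such that $\varphi(e\cap D)$ is clean for all $e\in F$. Let $U_0,U_1\subseteq V\setminus\varphi(D)$ be disjoint sets of non-exceptional vertices with $|U_i|=|P_i|$. Then $\varphi$ extends to an injection that maps $P_i$ onto $U_i$ and every edge of $F$ to a clean set.
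\end{lem}
\begin{proof}
We call the vertices of $F$ \emph{positions}. Extend $\varphi$ to $\psi$ by uniformly random bijections $P_i\to U_i$. Say that a vertex $v$ \emph{suits} a position $q$ if $\psi(e-q)\cup\{v\}$ is clean for all edges $e\ni q$. Let $v$ be non-exceptional and let $e\ni q$ be disjoint from $D$. Then each of $\psi(e)$ and $\psi(e-q)\cup\{v\}$ is clean with probability $1-O(\alpha^{1/2})$. By Lemma~\ref{lem:conc}, we can fix $\psi$ so that all but $O(\alpha^{1/4}n)$ edges have clean images, and every non-exceptional vertex suits all but $O(\alpha^{1/4}n)$ positions.

Erase the image of every position outside $D$ that lies in an edge whose image is not clean. Now the embedded part of every edge is clean. We maintain this while refilling the $O(\alpha^{1/4}n)$ erased positions one at a time. Given an empty position $p\in P_i$ and an unused vertex $v\in U_i$, choose $q\in P_i$ such that
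\begin{enumerate}[label=(\arabic*)]
\item neither $q$ nor any position sharing an edge with $q$ lies in $D$ or has been erased or altered,
\item $v$ suits $q$, and
\item the embedded part of every edge at $p$ stays clean when $\psi(q)$ is added to it.
\end{enumerate}
The first two conditions exclude $O(\alpha^{1/4}n)$ positions and the third at most $k2^k\rho n=n/(16k)$, so $q$ exists. Move $\psi(q)$ to $p$ and place $v$ at $q$.
\end{proof}

\subsection{Almost monochromatic colourings}

\begin{lem}\label{lem:E1}
Let $1/n\ll\eps\ll1/k$. If $H$ satisfies \textup{(E1)}, then it can be partitioned into a red tight cycle and a blue tight cycle.
\end{lem}
\begin{proof}
Say that blue is the rare colour. Let $\mathcal D$ be the set of blue edges, let $\alpha=\eps\ll\theta\ll1/k$, and let $Z$ be the set of exceptional vertices. Let $z_1,\dots,z_h$ be the vertices of $Z$ that lie in at most $\theta n^{k-1}$ red edges.

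We first cover $z_1,\dots,z_h$ by a blue cycle $C$. If $h\le1$, let $C$ consist of these vertices. Otherwise, call $S\in V^{k-1}$ \emph{good for $z_i$} if $Sz_iS'$ and $S'z_iS$ are both blue tight paths for at least nine tenths of all $S'\in V^{k-1}$. For each $i$, all but an $O(\theta)$-proportion of the tuples are good. So we can greedily choose disjoint tuples $S_1,\dots,S_h$ outside $Z$ such that, with indices modulo $h$, each $S_i$ is good for $z_i$ and $z_{i+1}$, and each $S_{i-1}z_iS_i$ is a blue tight path. Let $C=z_1S_1\dots z_hS_h$.

For every other $z\in Z$ in turn, apply Fact~\ref{fact:box} to the $(k-1)$-tuples that form a red edge with $z$. This gives a box of size $2$ whose vertex set is clean and avoids $Z$, $C$ and the earlier boxes. It yields a red tight path on $2k-1$ vertices with $z$ in the middle. Place these paths at least $k$ apart along an abstract tight cycle on $n-|V(C)|$ positions. Apply Lemma~\ref{lem:pack}, with $P_1=\varnothing$, to the edges of this cycle that avoid the positions of $Z$. We obtain a red tight cycle on $V\setminus V(C)$.
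\end{proof}

\subsection{Layered colourings}\label{sec:layered}

In this subsection, $1/n\ll\eps=\eps_2\ll\eps_3\ll\dots\ll\eps_{k+1}\ll1/k$, and $H$ satisfies (E2) with $X$, $Y$ and $j$. Let $\chi_0,\dots,\chi_k$ be alternating colours, where $\chi_j$ is the colour of $\cL_j$ in (E2). An edge of $H$ in $\cL_i$ is \emph{wrong} if its colour is not $\chi_i$.

Choose a maximal interval $[a,b]\subseteq[0,k]$ containing $[j-1,j+1]$ such that $\cL_a\cup\dots\cup\cL_b$ has at most $\eps_{b-a}n^k$ wrong edges. Let $\mathcal D$ be the set of these wrong edges and let $\alpha=\eps_{b-a}$. So a clean edge of $\cL_i$ has colour $\chi_i$ for all $i\in[a,b]$. By maximality, if $b<k$, then $\cL_{b+1}$ has at least $\eps_{b-a+1}n^k/2$ edges of colour $\chi_b$. Likewise, if $a>0$, then $\cL_{a-1}$ has that many edges of colour $\chi_a$.

\paragraph{Special vertices.}
The set $Z$ of \emph{special} vertices consists of the exceptional vertices and at most $2k$ \emph{auxiliary} vertices. Each special vertex gets a private clean set of $O(1)$ non-exceptional vertices, and these sets are pairwise disjoint. They can be chosen greedily as follows, because $O(1)$ random vertices form a clean set that avoids the exceptional vertices and all earlier choices with probability $1-O(\alpha^{1/2})$.
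\begin{itemize}
\item If $z$ is exceptional, use Fact~\ref{fact:ramsey} to choose a private set $X_z\cup Y_z$, where $X_z\subseteq X$ and $Y_z\subseteq Y$ have size $2k$ and are homogeneous for $z$. For $i\in[a,b-1]$, consider the edges formed by $z$, $i$ vertices of $Y_z$ and $k-1-i$ vertices of $X_z$. We say that $z$ \emph{rises at $i$} if they have colour $\chi_{i+1}$, and \emph{falls at $i$} if they have colour $\chi_i$.
\item If $b<k$, use Fact~\ref{fact:box} to choose as private sets $k$ boxes of size $2k$ and colour $\chi_b$, each with $b+1$ parts in $Y$ and the others in $X$. From each box pick one auxiliary vertex in $Y$. By definition, it rises at every $i\in[a,b-1]$ and falls at $b$.
\item If $a>0$, choose $k$ boxes of colour $\chi_a$ in $\cL_{a-1}$ in the same way. From each box pick one auxiliary vertex in $X$. It rises at $a-1$ and falls at every $i\in[a,b-1]$.
\end{itemize}

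Let $z\in Z$ and $i\in[a,b]$. We say that $z$ \emph{fits $i$ with value $1$} if it rises at $i-1$, and \emph{fits $i$ with value $0$} if it falls at $i$. Informally, it can then act in layer $i$ as a vertex of $Y$ or of $X$, respectively. It is \emph{wild at $i$} if it fits $i$ with both values. It \emph{skips $i$} if $a<i<b$ and it does not fit $i$, that is, it falls at $i-1$ and rises at $i$. (The example in~\cite{LP1} is built around a vertex that skips $1$.) Layer $i$ is \emph{flexible} if $i\in\{0,k\}$ or some vertex is wild at $i$. In particular, $a$ and $b$ are flexible.

If $a\le i<h\le b$ and $z$ fits neither $i$ nor $h$, then $z$ rises at $i$ and falls at $h-1$. Therefore
\begin{equation}\label{eq:wild}
\text{every special vertex fits $i$ or $h$, or is wild at a layer strictly between them.}
\end{equation}
The whole setting is symmetric under exchanging $X$ with $Y$, layer $i$ with layer $k-i$, and rising with falling.

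\paragraph{Plans.}
We describe cycles and paths by words over $\{0,1\}$, in which $0$ stands for $X$ and $1$ for $Y$. Some positions are \emph{marked} with distinct special vertices. A \emph{window} is a set of $k$ consecutive positions, and its \emph{weight} is its number of unmarked ones. A word shorter than $k$ has no windows. A window is \emph{outer} if it contains an auxiliary vertex and has weight $a-1$ or $b$. A \emph{plan} is a pair of marked words, each cyclic or linear, with the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item The total length is at least $n-3k$. There are at most $|X\setminus Z|$ unmarked zeros and at most $|Y\setminus Z|$ unmarked ones.
\item Marks in the same word are at least $3k$ apart.
\item A window with no mark has weight $i\in[a,b]$, and is assigned the colour $\chi_i$. If a window of weight $i$ contains $z$, then $z$ rises or falls at $i$, and the window is assigned $\chi_{i+1}$ or $\chi_i$, respectively.
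\item A word shorter than $2k-1$ has at most one outer window.
\end{enumerate}

\begin{lem}\label{lem:plan}
The positions of any plan can be mapped injectively to $V$ so that every window becomes an edge of its assigned colour.
\end{lem}
\begin{proof}
Map each marked position to its mark $z$. If $z$ is exceptional, map the zeros and ones that share a window with it into $X_z$ and $Y_z$. The windows through $z$ then get their assigned colours.

If $z$ is auxiliary, we map its outer windows to edges of its box, with unmarked zeros going to $X$ and unmarked ones to $Y$. By (P4), we may treat these windows as intervals on a line. Assign the positions of the first one bijectively to the parts of the box. In passing to the next outer window, we lose as many zeros and ones as we gain, because the weights are equal. So the new positions can take over the parts of the lost ones. Then choose distinct vertices in the assigned parts.

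Apply Lemma~\ref{lem:pack} to all other windows, sending the remaining zeros into $X\setminus Z$ and the remaining ones into $Y\setminus Z$. By (P2), the embedded part of each such window lies in one private set and is clean. Each such window becomes a clean edge of $\cL_i$, where $i\in[a,b]$ and $\chi_i$ is its assigned colour.
\end{proof}

To build a plan, we may first discard at most $3k$ vertices. We then give each remaining special vertex a value, which is the letter it will mark. Let $y$ be the sum of these values plus the number of remaining vertices of $Y\setminus Z$. We need two monochromatic words whose total length is the number of remaining vertices and which contain $y$ ones in total. Note that always $|ky/n-j|\le0.55$.

Our basic word $\omega(i,\ell)$ is the cyclic word of length $\ell$ whose $p$-th letter is
\[
\lceil pi/k\rceil-\lceil(p-1)i/k\rceil\qquad(1\le p\le\ell).
\]
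It has $\lceil i\ell/k\rceil$ ones. Its letters have period $k$, and a window that does not wrap around has $i$ ones. The window formed by the last $h$ and the first $k-h$ positions has
\[
i+\lceil\ell i/k\rceil+\lceil-hi/k\rceil-\lceil(\ell-h)i/k\rceil\in\{i,i+1\}
\]
ones. So every window has $i$ or $i+1$ ones, and those with $i+1$ contain both the first and the last position. For $i\in[a,b]$, all windows of $\omega(i,\ell)$ are therefore assigned the colour $\chi_i$ in each of the following situations.
\begin{enumerate}[label=(A\arabic*)]
\item $k$ divides $i\ell$. By averaging, every window then has $i$ ones.
\item The first letter, which is $1$, is marked with a vertex that is wild at $i$.
\item The last letter is $0$ and is marked with a vertex that skips $i+1$.
\end{enumerate}
If one of these can be arranged, then we call $\ell$ \emph{available in layer $i$}, and we call the marked vertex, if any, the \emph{helper}. Availability depends only on $\ell$ modulo $k$. In a flexible layer every length is available, using a fixed helper or none.

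A further vertex that fits $i$ can be \emph{hosted} in such a word: let it mark a letter equal to its value, away from the other marks and from any windows with $i+1$ ones. This does not change the assigned colours. As $|Z|=O(\alpha^{1/2}n)$, a word of length at least $n/(20k)$ can host all the vertices that fit its layer.

\begin{lem}\label{lem:middle}
The $k$-graph $H$ can be partitioned into a tight path of colour $\chi_j$ and a tight cycle of the other colour. It can be partitioned into a red and a blue tight cycle if
\begin{enumerate}[label=\upshape(\alph*)]
\item some vertex is wild at $j$, or $k$ divides $jn$; or
\item layer $j-1$ is flexible, and two vertices other than its helper skip $j$.
\end{enumerate}
\end{lem}
\begin{proof}
Assume (a). The first word will be $\omega(j,n-kq)$, and it contains all special vertices that fit $j$. Let $\Delta=y-\lceil jn/k\rceil$, so $|\Delta|\le0.6n/k$. We need a second word of the other colour, of length $kq\le0.8n$ and with $jq+\Delta$ ones, that contains all vertices that skip $j$. These vertices fit $j-1$ with value $0$ and $j+1$ with value $1$.

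If no vertex skips $j$, take $\omega(j-1,k|\Delta|)$ or $\omega(j+1,k\Delta)$, according to the sign of $\Delta$. If exactly one vertex skips $j$, first give it the value $0$. If now $\Delta<0$, host it in $\omega(j-1,k|\Delta|)$. Otherwise change its value to $1$, which makes $\Delta$ positive, and host it in $\omega(j+1,k\Delta)$.

Suppose that two vertices $z_1$ and $z_2$ skip $j$. Let $U$ consist of the first $k$ letters of $\omega(j-1,kq_1)$, and obtain $U'$ from $U$ by turning two zeros, at places $p<p'$, into ones. Insert $q_2$ copies of $U'$ between two copies of $U$ in the middle of this word. Mark place $p$ of the first copy of $U'$ with $z_1$, and place $p$ of the first copy of $U$ after the insertion with $z_2$. Windows through these marks have weight $j-1$ or $j$, and all other windows have weight $j-1$ or $j+1$. So the word has colour $\chi_{j-1}=\chi_{j+1}$. Host the other vertices that skip $j$ in its original part, with value $0$. Finally, choose $q_2-q_1=\Delta$ and $\min\{q_1,q_2\}=\lfloor n/(10k)\rfloor$.

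For the statement about a path, read the first word as a linear word. All its windows then have $j$ ones, so (a) is not needed.

Under (b), write $n=kN+r$ with $0\le r<k$. Make the same insertion in $\omega(j-1,kq_1+r)$, and take $\omega(j,k(N-q_1-q_2))$ as the first word. The two words contain $jN+\lceil(j-1)r/k\rceil+q_2-q_1$ ones, and we choose $q_1$ and $q_2$ as before to make this equal to $y$.
\end{proof}

\begin{lem}\label{lem:pair}
Let $a\le i<j<h\le b$, and suppose that every special vertex fits $i$ or $h$.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $i$ and $h$ are flexible and do not need the same helper, then $H$ can be partitioned into tight cycles of colours $\chi_i$ and $\chi_h$.
\item Let $0\le t\le2k$ be such that $n-t$ is available in layer $i$. Suppose that $w$ special vertices other than the helper can each take both values in these two layers, and that $t+w\ge h-i-1$. Then there are disjoint tight cycles of colours $\chi_i$ and $\chi_h$ that miss exactly $t$ vertices.
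\end{enumerate}
\end{lem}
\begin{proof}
Assign each special vertex, other than the helpers, to one of the two layers that it fits, with a corresponding value. For (a), the function $f(\ell)=\lceil i(n-\ell)/k\rceil+\lceil h\ell/k\rceil$ changes by at most $1$ when $\ell$ increases by $1$, and $f(0)<y<f(n)$. Choose $\ell$ with $f(\ell)=y$, and use $\omega(i,n-\ell)$ and $\omega(h,\ell)$.

For (b), discard $t$ non-special vertices. By choosing how many of them lie in $Y$, and by choosing the values of the $w$ vertices, we can make $y$ any of $t+w+1\ge h-i$ consecutive integers. So we can arrange that $y-\lceil i(n-t)/k\rceil=(h-i)q$ for an integer $q$. Use $\omega(i,n-t-kq)$ and $\omega(h,kq)$.

In both cases $i+0.45\le ky/n\le h-0.45$. So both words have length at least $n/(3k)$ and can host the vertices assigned to them.
\end{proof}

\begin{lem}\label{lem:short}
Suppose that no vertex skips $j$ or is wild at $j$, and that $j-1$ and $j+1$ are flexible. Then there are disjoint red and blue tight cycles that miss at most one vertex, and none if $k=3$.
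\end{lem}
\begin{proof}
Give every special vertex its value in layer $j$. By symmetry, assume that $ky\ge jn$. A vertex that is wild at $j+1$ rises at $j$, and hence at $j-1$. So it has value $1$, as required of a helper. Write $n=kN+r$ with $0\le r<k$, and let $y_0=y-jN\ge0$. If $y_0\le r$, use $\omega(j,kN)$ and an unmarked word of length $r$ with $y_0$ ones.

Otherwise $q=y_0-\lceil(j+1)r/k\rceil\ge1$. The words $\omega(j,k(N-q))$ and $\omega(j+1,kq+r)$ contain $y$ ones in total, and the first can host all special vertices except the helper. They form a plan if $q\ge2$, or if no helper is needed, which is so when $r=0$ or $j+1=k$. They also form a plan if $k=3$. Indeed, the only remaining word shorter than $2k-1$ is $\omega(2,4)=1101$, which has at most one outer window.

In all other cases $q=1$ and $r\ge1$. Discard one vertex of $X\setminus Z$. This lowers $r$ by one, so the new value of $q$ is at least $y_0-(r-1)\ge2$.
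\end{proof}

The last three lemmas remain valid, with the same proofs, if at most $k$ vertices are discarded beforehand. In that case $n$ and the hypotheses refer to the remaining vertices.

\section{Proofs of the main theorems}\label{sec:proofs}

Let $1/n\ll\eps\ll1/k$. By Lemmas~\ref{lem:nonext} and~\ref{lem:E1}, $H$ can be partitioned into a red and a blue tight cycle unless it satisfies (E2). Such a partition gives all parts of Theorem~\ref{thm:main} and the upper bounds in Theorem~\ref{thm:loss}. So we may work in the setting of Section~\ref{sec:layered}. By Lemma~\ref{lem:middle}(a), we may also assume that no vertex is wild at $j$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (ii) and (iii) follow from Lemma~\ref{lem:middle}. For (i), let $i$ be the largest flexible layer below $j$, and fix a helper for it if $i>0$. Let $h$ be the smallest layer above $j$ that equals $k$ or has a wild vertex other than this helper. Then $h\le b$, since either $b=k$ or at least $k$ vertices are wild at $b$. The helper fits $i$, and every other special vertex fits $i$ or $h$ by~\eqref{eq:wild}. Now apply Lemma~\ref{lem:pair}(a).
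\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loss}]
The bound $c(k)\ge1$ is~\cite[Proposition~1.1]{LP1}. Call the least number of vertices missed by disjoint red and blue tight cycles in $H$ the \emph{loss}. If $2j=k$, then discard at most one vertex to make $n$ even and apply Lemma~\ref{lem:middle}(a). The loss is then at most $1$. So assume that $2j\ne k$.

\medskip\noindent\textbf{The cases $k=3$ and $k=4$.}
By symmetry, $j=1$. Layer $0$ is flexible without a helper. So, by Lemma~\ref{lem:middle}(b), we may assume that at most one vertex skips $1$. Call it $z$ if it exists, and note that it fits $0$.

Let $k=3$. If a vertex other than $z$ is wild at $2$, then discard $z$ and apply Lemma~\ref{lem:short}. Otherwise $b=3$, and every special vertex fits $0$ or $3$ by~\eqref{eq:wild}. So Lemma~\ref{lem:pair}(a) applies to these two layers, which have distinct colours.

Let $k=4$. Give all special vertices except $z$ their values in layer $1$, and compute $y$ without $z$. If $4y<n$, discard $z$ and use $\omega(1,4y)$ together with a word of zeros. Now let $4y\ge n$. If $n$ is odd, discard $z$, or a vertex of $X\setminus Z$ if $z$ does not exist. If $n$ is even and $z$ exists, keep it with value $1$. We are left with an even number $n'$ of vertices and need $y'$ ones, where $\ell=4y'-n'$ is even and non-negative, and $\ell\ge4$ if $z$ is kept. The words $\omega(1,n'-\ell)$ and $\omega(2,\ell)$ satisfy (A1) and contain $y'$ ones, and the second can host $z$ if it is kept. So the loss is at most $1$.

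\medskip\noindent\textbf{General $k$.}
Let $\lambda=\max\{6,\lceil k/3\rceil\}$, and let $i<j<i'$ be the flexible layers closest to $j$. No vertex is wild strictly between them. For $g<j$, let $h(g)\in\{j+1,j+2\}$ be such that $h(g)-g$ is odd, so that layers $g$ and $h(g)$ have distinct colours.

First suppose that $i=j-1$ and $i'=j+1$. By Lemma~\ref{lem:middle}(b), we may assume that at most two vertices skip $j$. If both $j-1$ and $j+1$ stay flexible when these are discarded, then the loss is at most $3$ by Lemma~\ref{lem:short}. Otherwise, by symmetry, $j+2\le b$ and every vertex that is wild at $j+1$ skips $j$, and so fits $j-1$. By~\eqref{eq:wild}, Lemma~\ref{lem:pair}(b) applies to layers $j-1$ and $j+2$ with $t=2$.

Now suppose that $i'-i\ge3$. If, say, $j-i\le i'-j$, then $h(i)\le i'$. By~\eqref{eq:wild} and Lemma~\ref{lem:pair}(b) for layers $i$ and $h(i)$, the loss is at most $j-i+1$. So we may assume that $j-i\ge\lambda$ and $i'-j\ge\lambda$. In particular, $k/3\le j\le2k/3$.

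Suppose that some vertex skips a layer in $[j-2,j+2]$. By symmetry, it skips $g+1$ for some $g\in[j-3,j-1]$. As $g<2k/3$, one of any three consecutive lengths $\ell$ gives a word $\omega(g,\ell)$ that ends in $0$. So, by (A3), $n-t$ is available in layer $g$ for some $t\in\{4,5,6\}$. Since $h(g)-g\le5$, the loss is at most $6$ by~\eqref{eq:wild} and Lemma~\ref{lem:pair}(b).

Hence we may assume that each special vertex rises throughout $[j-3,j+2]$ or falls throughout it. In particular, it fits every layer in $[j-2,j+2]$, so Lemma~\ref{lem:pair} applies to $g$ and $h(g)$ for all $g\in[a,j-1]$. If $a>0$, then $k$ vertices are wild at $a$, and we may take $g=a$, $w=k-1$ and $t=0$. So, by symmetry, assume that $a=0$ and $b=k$.

If $k$ is even, then by symmetry $k/2<j$. Every even length is available in layer $g=k/2$. So the loss is at most $h(g)-g\le k/6+2\le\lambda$.

Finally, let $k$ be odd. Let $W$ be the set of special vertices that fit neither $0$ nor $k$. Let $W_1$ consist of those that fall at $j$, and let $W_2=W\setminus W_1$. We claim that the loss is at most $\max\{0,j+1-|W_1|\}$. If $W_1=\varnothing$, apply Lemma~\ref{lem:pair}(b) with $g=0$. Otherwise, note that each vertex of $W_1$ rises at $0$, and so is wild at a layer below $j$. Let $g\ge1$ be the least layer at which a vertex of $W_1$ is wild. Then every vertex of $W_1$ fits $g$ with value $1$ and $h(g)$ with value $0$. The claim follows from Lemma~\ref{lem:pair}(b) with $w=|W_1|-1$.

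By symmetry, the loss is also at most $\max\{0,k-j+1-|W_2|\}$. If $|W|\le k$, then we can instead discard $W$ and apply Lemma~\ref{lem:pair}(a) to layers $0$ and $k$, which shows that the loss is at most $|W|$. Since
\[
(j+1-|W_1|)+(k-j+1-|W_2|)+|W|=k+2,
\]
one of these three bounds is at most $\lfloor(k+2)/3\rfloor=\lceil k/3\rceil$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Our proofs use regularity and Ramsey's theorem, so $n_0$ is very large. We do not know whether Theorem~\ref{thm:main} holds for every $n$, as Lehel's conjecture does for graphs. In particular, Stein's conjecture remains open for small $n$ when $k\ge4$.

Theorem~\ref{thm:loss} and Proposition~\ref{prop:example} give $\limsup_{k\to\infty}c(k)/k=1/3$, and they show that $c(k)\in\{\lfloor k/3\rfloor,\lceil k/3\rceil\}$ for all primes $k\ge17$. The example relies on $k$ being prime, since otherwise some layers contain cycles of further lengths. It would be interesting to know whether $c(k)$ tends to infinity, and whether $\liminf_{k\to\infty}c(k)/k$ is positive.

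\end{document}
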